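# RSK-standard modules: triangularity, arbitrary factorizations, and all Kac–Moody types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich proved that RSK-standard modules over complex quiver Hecke algebras of type A have simple heads of multiplicity one. We prove this over every field, and for every factorization of the RSK tableaux in which the shapes add. We prove the triangularity conjecture of Gurevich and Lapid, and deduce that RSK-standard modules give a basis of the graded Grothendieck group. Finally, we extend the simple-head theorem to all symmetrizable Kac–Moody types.

## 1. Introduction

### 1.1. Previous results

Let $L_{\mathfrak m}$ be the simple module of the type A quiver Hecke algebra attached to a multisegment $\mathfrak m$. The construction of Gurevich and Lapid [GL] attaches to $\mathfrak m$ a product $\Gamma(\mathfrak m)$ of ladder modules. The main theorem of [G1] says that, over $\mathbb C$, its head is $L_{\mathfrak m}$, that $L_{\mathfrak m}$ occurs once, and that all other composition factors lie in positive degree. This was extended to multisegments with dummy segments in [G2], still in characteristic zero. Both proofs use normal sequences of real modules.

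Gurevich and Lapid also conjectured that the tableaux of every other composition factor are smaller than those of $\mathfrak m$ in the dominance order. They asked whether the classes $[\Gamma(\mathfrak m)]$ form a basis. I know of the following partial results.

- Gurevich [G0] bounded the width of a constituent of a product of ladders. This is the first of the dominance inequalities.
- When all segments have a common point, the ungraded classes are the Doubilet–Rota–Stein bitableaux [GL]. Rhoades and Skandera [RS] proved that these are unitriangular to the dual canonical basis at $q=1$, for an iterated dominance order of lexicographic kind.
- Fischer and Reibnegger [FR] describe the socle of a permissible product of two ladders by a variant of RSK.

In general type, products of cyclotomic modules are governed by the tensor product categorifications of Webster and Losev–Webster [We, LW]; see also [KP]. That theory covers the case $w=1$ of Theorem C below.

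### 1.2. New results in type A

The ground field $\Bbbk$ is arbitrary. Modules are finite-dimensional and graded, $q$ is the grading shift, and simple modules are normalized to be self-dual. We write $[X:L]_q$ for graded multiplicity and $[X:L]$ for its value at $q=1$.

An *array* is a finite multiset of pairs $[a,b]\in\mathbb Z^2$, with *beginning* $a$ and *end* $b$. Its *type* consists of its multiset of beginnings and its multiset of ends. It is an *enhanced multisegment* if always $b\ge a-1$. In that case $L_{\mathfrak m}$ is defined by deleting the *dummies* $[a,a-1]$. For other arrays put $L_{\mathfrak m}=0$. As in [G1], the only word of $L_{[a,b]}$ is $(b,b-1,\dots,a)$.

Our tableaux are semistandard for the reversed order on $\mathbb Z$: rows weakly decrease and columns strictly decrease. They are the transposes of those in [GL]. Define two words:

- $u(\mathfrak m)$ lists the beginnings by increasing end, with ties in decreasing order;
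- $v(\mathfrak m)$ lists the ends by increasing beginning, with ties in decreasing order.

Let $P_{\mathfrak m},Q_{\mathfrak m}$ be their insertion tableaux. These have the same shape $\operatorname{sh}(\mathfrak m)$, and $\mathfrak m\mapsto(P_{\mathfrak m},Q_{\mathfrak m})$ is a bijection from arrays to pairs of tableaux of equal shape. This is the version of RSK used in [GL], also called the Burge correspondence [Fu, A.4.1].

Write $\mu=\operatorname{sh}(\mathfrak m)$ in any way as a componentwise sum of nonzero partitions, $\mu=\mu^1+\dots+\mu^k$. The corresponding Littlewood–Richardson number is $1$. Hence there are unique plactic factorizations
$$P_{\mathfrak m}=P_1\cdots P_k,\qquad Q_{\mathfrak m}=Q_1\cdots Q_k$$
with $P_j,Q_j$ of shape $\mu^j$ [Fu, Ch. 5]. Let $\mathfrak m_j$ be the array with tableaux $(P_j,Q_j)$. Put
$$\Gamma_{\underline\mu}(\mathfrak m)=q^{-h}L_{\mathfrak m_1}\circ\cdots\circ L_{\mathfrak m_k},\qquad h=\sum_{i<j}\big(C(\mathfrak m_i,\mathfrak m_j)-\mu^i\cdot\mu^j\big).$$
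Here $\mu^i\cdot\mu^j=\sum_r\mu^i_r\mu^j_r$, and $C(\mathfrak m,\mathfrak n)$ counts the pairs $[a,b]\in\mathfrak m$, $[a',b']\in\mathfrak n$ with $a=b'+1$. Taking the $\mu^j$ to be the columns of $\mu$, from left to right, gives $\Gamma(\mathfrak m)$.

**Theorem A.** Let $\mathfrak m$ be an enhanced multisegment and $\underline\mu$ any decomposition of its shape.

1. Each $\mathfrak m_j$ is an enhanced multisegment. The module $\Gamma_{\underline\mu}(\mathfrak m)$ has simple head $L_{\mathfrak m}$, and $[\Gamma_{\underline\mu}(\mathfrak m):L_{\mathfrak m}]_q=1$.
2. If $\operatorname{char}\Bbbk=0$, all its other graded multiplicities lie in $q\mathbb N[q]$.
3. Fix the type and $\underline\mu$. There are Laurent polynomials $d(P,P')$ and $d^*(Q,Q')$ such that, for all enhanced multisegments $\mathfrak m,\mathfrak n$ of this type and of shape $\mu$,
$$[\Gamma_{\underline\mu}(\mathfrak m):L_{\mathfrak n}]_q=d(P_{\mathfrak m},P_{\mathfrak n})\,d^*(Q_{\mathfrak m},Q_{\mathfrak n}).$$

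The factors are not assumed to be ladders or to be real.

For an interval $T\subseteq\mathbb Z$, let $\operatorname{sh}_T(\mathfrak m)$ be the shape of the subarray with beginnings in $T$. Define $\operatorname{sh}^T(\mathfrak m)$ likewise using ends. Write $\nu\trianglelefteq\mu$ if $\nu_1+\dots+\nu_p\le\mu_1+\dots+\mu_p$ for all $p$.

**Theorem B.**

1. Let $\mathfrak m_1,\dots,\mathfrak m_k$ be arbitrary enhanced multisegments. Each composition factor of $L_{\mathfrak m_1}\circ\cdots\circ L_{\mathfrak m_k}$ is a shift of $L_{\mathfrak n}$, for a unique $\mathfrak n$ of the type of $\sum_j\mathfrak m_j$. For every interval $T$,
$$\operatorname{sh}_T(\mathfrak n)\trianglelefteq\sum_j\operatorname{sh}_T(\mathfrak m_j),\qquad \operatorname{sh}^T(\mathfrak n)\trianglelefteq\sum_j\operatorname{sh}^T(\mathfrak m_j).$$
2. (The Gurevich–Lapid conjecture.) Suppose $L_{\mathfrak n}$ occurs in the radical of $\Gamma(\mathfrak m)$, with $\mathfrak n$ of the type of $\mathfrak m$. Then $\mathfrak n\ne\mathfrak m$, and for all $r$,
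$$\operatorname{sh}(P_{\mathfrak n}|_{\ge r})\trianglelefteq\operatorname{sh}(P_{\mathfrak m}|_{\ge r}),\qquad \operatorname{sh}(Q_{\mathfrak n}|_{\ge r})\trianglelefteq\operatorname{sh}(Q_{\mathfrak m}|_{\ge r}).$$
3. The classes $[\Gamma(\mathfrak m)]$, for multisegments $\mathfrak m$ without dummies, form a $\mathbb Z[q^{\pm1}]$-basis of the graded Grothendieck group.

Thus a constituent with fewer segments is padded with dummies. By Greene's theorem, the inequalities persist if these are deleted. Through the monoidal equivalence of [G1, §3], the ungraded statements of Theorems A and B also hold for $p$-adic general linear groups.

### 1.3. New results in all types

Let $R$ be a quiver Hecke algebra of any symmetrizable type, with Weyl group $W$. For a dominant weight $\lambda$, let $R^\lambda$ be its quotient by the elements $y_1^{\langle h_{i_1},\lambda\rangle}e(\mathbf i)$.

The simple $R^\lambda$-modules $D(b)$ are indexed by the crystal $\mathcal B(\lambda)$ [LV], and $D(b)$ has weight $\beta_b=\lambda-\operatorname{wt}b$. Let $\mathsf P(b)$ be its projective cover over $R^\lambda$. Define the $R(\beta_b-\beta_c)$-module
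$$\Pi(b/c)=\operatorname{Hom}_{R(\beta_c)}\big(\mathsf P(c),\operatorname{Res}_{\beta_c,\beta_b-\beta_c}\mathsf P(b)\big).$$
Let $\mathcal B_w(\lambda)$ and $\mathcal B^w(\lambda)$ be the Demazure and opposite Demazure crystals.

**Theorem C.** Let $w\in W$, $b\in\mathcal B^w(\lambda)$ and $c\in\mathcal B_w(\lambda)$.

1. $\Pi(b/c)$ has a simple head, denoted $L(b/c)$.
2. Let $\lambda=\lambda_1+\dots+\lambda_k$ with each $\lambda_j$ dominant. Let $b_k\otimes\dots\otimes b_1$ and $c_k\otimes\dots\otimes c_1$ be the images of $b$ and $c$ in $\mathcal B(\lambda_k)\otimes\dots\otimes\mathcal B(\lambda_1)$, in Kashiwara's convention. Then $b_j\in\mathcal B^w(\lambda_j)$ and $c_j\in\mathcal B_w(\lambda_j)$. Up to shift,
$$X=L(b_1/c_1)\circ\cdots\circ L(b_k/c_k)$$
has simple head $L(b/c)$, and $[X:L(b/c)]=1$.
3. For $b'\in\mathcal B^w(\lambda)$ and $c'\in\mathcal B_w(\lambda)$ of the same weights as $b$ and $c$,
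$$[X:L(b'/c')]=[D(b_1)\circ\cdots\circ D(b_k):D(b')]\cdot[D(c_1)\circ\cdots\circ D(c_k):D(c')].$$
4. If $R$ is the algebra of a quiver and $\operatorname{char}\Bbbk=0$, every other composition factor of $X$ lies in strictly higher degree than the head.

For $v\le u$ and extremal elements $b_{u\lambda},b_{v\lambda}$, put $M(u\lambda,v\lambda)=L(b_{u\lambda}/b_{v\lambda})$. Up to the left–right convention, this is the determinantial module of [KKOP]. In type A with $\lambda$ fundamental, it is a ladder module.

**Corollary D.** For every Bruhat chain $v_1\le\dots\le v_k\le u_1\le\dots\le u_k$ and all dominant $\lambda_j$, the product
$$M(u_1\lambda_1,v_1\lambda_1)\circ\cdots\circ M(u_k\lambda_k,v_k\lambda_k)$$
has a simple head, which occurs once.

Sections 3 and 4 prove Theorems A and B. Section 5 is independent of them.

## 2. Preliminaries

The material of this section is standard [KL, LV, TW]. Simple modules are absolutely simple, and classes in the Grothendieck group are determined by their characters.

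Call $\delta$ a *prefix weight* of $M$ if $\operatorname{Res}_{\delta,*}M\neq0$, and a *suffix weight* if $\operatorname{Res}_{*,\delta}M\ne0$. The exact functors $E_i$ and $E_i^*$ remove a last, respectively first, letter $i$. They induce derivations $e_i,e_i^*$ of the Grothendieck ring $K$ at $q=1$.

**Mackey's theorem.** The module $\operatorname{Res}_{\delta,\gamma}(M_1\circ M_2)$ has a filtration with layers
$$q^{-(\gamma_1,\delta_2)}\operatorname{Ind}\big(\operatorname{Res}_{\delta_1,\gamma_1}M_1\boxtimes\operatorname{Res}_{\delta_2,\gamma_2}M_2\big),\qquad\delta_1+\delta_2=\delta.$$
Here $\operatorname{Ind}$ convolves the two prefixes and the two suffixes. For each $n$, the layers with $\operatorname{ht}\delta_1\ge n$ form a submodule.

Restriction commutes with duality, so its right adjoint is $U\mapsto(\operatorname{Ind}U^*)^*$. Also $(M_1\circ M_2)^*\cong q^{(\beta_1,\beta_2)}M_2^*\circ M_1^*$, where $\beta_j$ is the weight of $M_j$.

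Call $(M,N)$ *unmixed* if no nonzero suffix weight of $M$ is a prefix weight of $N$.

**Lemma 1.** Let $(M,N)$ be unmixed, of weights $\beta,\gamma$. Then $\operatorname{Res}_{\beta,\gamma}(M\circ N)=M\boxtimes N$. If $M,N$ have simple heads, so does $M\circ N$. If $M,N$ are simple, this head $M\nabla N$ occurs once, restricts to $M\boxtimes N$, and is the only composition factor not killed by $\operatorname{Res}_{\beta,\gamma}$.

*Proof.* There is only one Mackey layer. It generates $M\circ N$, so a submodule is proper exactly when its restriction is proper. The remaining assertions follow by exactness. ∎

**Lemma 2.** Let $L$ be simple and $J$ a set of letters. Among the suffix weights of $L$ supported in $J$ there is a largest one, $\gamma_J(L)$. The corresponding restriction is a simple module $L'\boxtimes B$, and $L=L'\nabla B$.

For $J=\{i\}$, write $\gamma_J(L)=\varepsilon_i(L)\alpha_i$ and $L'=\tilde e_i^{\max}L$. Then for general $J$ and $i\in J$,
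$$\varepsilon_i(L)=\varepsilon_i(B),\qquad \tilde e_i^{\max}L=L'\nabla\tilde e_i^{\max}B .$$
The mirror statements hold for prefixes, with notation $\varepsilon_i^*$ and $\tilde e_i^{*\max}$.

*Proof.* Choose such a suffix weight $\gamma$ of maximal height, and a simple submodule $L'\boxtimes B\subseteq\operatorname{Res}_{*,\gamma}L$. By maximality, $L'$ has no nonzero suffix weight supported in $J$. So the pair is unmixed, and $L=L'\nabla B$ by adjunction.

Every $J$-supported suffix weight of $L'\circ B$ is one of $B$. This shows that $\gamma$ is largest and that $\varepsilon_i(L)=\varepsilon_i(B)$. The last formula follows by transitivity of restriction. ∎

Let $L(i^n)$ be the simple $R(n\alpha_i)$-module; it has dimension $n!$. By Lemma 2, $L$ is determined by $n=\varepsilon_i(L)$ and $\tilde e_i^{\max}L$, and $e_i^n[L]=n!\,[\tilde e_i^{\max}L]$. Hence
$$\ker e_i^d\text{ is spanned by the simple classes with }\varepsilon_i<d. \tag{1}$$

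**Positivity.** Suppose $R$ comes from a quiver and $\operatorname{char}\Bbbk=0$. Then $R(\beta)$ is graded Morita equivalent to the Ext algebra of a sum of simple perverse sheaves [VV, R]. That algebra is nonnegatively graded and semisimple in degree zero, and the self-dual simple modules lie in degree zero. So if a module has a simple self-dual head, all composition factors of its radical lie in positive degree. Thus A(2) follows from A(1), and C(4) from C(2).

## 3. Simple modules in type A

Write $\alpha_i=\xi_i-\xi_{i+1}$ with the $\xi_i$ orthonormal, so that $[a,b]$ has weight $\xi_a-\xi_{b+1}$. Put $x_{ab}=[L_{[a,b]}]$ and $x^{\mathfrak m}=\prod_{[a,b]\in\mathfrak m}x_{ab}$. Thus $x_{a,a-1}=1$, and $x_{ab}=0$ for $b<a-1$. We have
$$e_ix_{ab}=\delta_{ai}\,x_{a+1,b},\qquad e_i^*x_{ab}=\delta_{bi}\,x_{a,b-1}.$$

Order segments by increasing end, then by increasing beginning. Let $\mathrm{KR}(\mathfrak m)$ be the suitably shifted product of the segment modules of $\mathfrak m$ in this order. By [KR, Theorem 7.2], over any field, it has simple head $L_{\mathfrak m}$, of graded multiplicity $1$. Moreover $K=\mathbb Z[x_{ab}:a\le b]$, and
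$$[L_{\mathfrak m}]\in x^{\mathfrak m}+\sum_{\mathfrak n<\mathfrak m}\mathbb Zx^{\mathfrak n}. \tag{2}$$
Here $<$ is the lexicographic monomial order in which earlier segments are larger variables.

We use the following observation three times.

$(*)$ *An injective self-map $\sigma$ of a finite totally ordered set, with $\sigma(s)\le s$ for all $s$, is the identity.*

Reversing words and negating letters gives an equivalence $\dagger$, with $(M\circ N)^\dagger=N^\dagger\circ M^\dagger$ and $[a,b]^\dagger=[-b,-a]$. By (2), $L_{\mathfrak m}^\dagger=L_{\sigma(\mathfrak m)^\dagger}$ with $\sigma(\mathfrak m)\le\mathfrak m$. So $L_{\mathfrak m}^\dagger=L_{\mathfrak m^\dagger}$ by $(*)$; compare [G2]. The word $u(\mathfrak m^\dagger)$ is the negated reverse of $v(\mathfrak m)$, so $\dagger$ preserves shapes.

Call an array *centred* if all its pairs satisfy $a\le0\le b$. Let $K_\tau$ be the span of the $x^{\mathfrak m}$ of type $\tau$.

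**Lemma 3.** For centred $\tau$, the classes $[L_{\mathfrak m}]$ of type $\tau$ form a basis of $K_\tau$.

*Proof.* The subring $\mathbb Z[x_{ab}:a>0]$ is spanned by the simple classes having only positive letters. By (1), the common kernel of the $e_i$, $i>0$, on this subring is $\mathbb Z$. Their common kernel on $K$ is therefore $\mathbb Z[x_{ab}:a\le0]$.

Together with the mirror statement, this shows that $\mathbb Z[x_{ab}:a\le0\le b]$ is the common kernel of the $e_i$ ($i>0$) and the $e_i^*$ ($i<0$). By (1) it is spanned by simple classes, and by (2) these are the centred ones. Finally, the weight of a centred array determines its type. ∎

In $u(\mathfrak m)$, match letters $i$ with later letters $i+1$, as left and right brackets. Let $\varepsilon_i(\mathfrak m)$ be the number of unmatched letters $i$. Changing all of them to $i+1$ gives the word of an array $\bar{\mathfrak m}$ with the same matched pairs.

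This is the maximal power of the usual crystal operator on words. It acts on $P_{\mathfrak m}$ by the usual operator on tableaux and fixes $Q_{\mathfrak m}$ [LLT]. The pair $(\varepsilon_i(\mathfrak m),\bar{\mathfrak m})$ determines $\mathfrak m$. The next rule is well known; we include a proof valid over any field.

**Lemma 4.** For $\mathfrak m$ centred and $i<0$, we have $\varepsilon_i(L_{\mathfrak m})=\varepsilon_i(\mathfrak m)$ and $\tilde e_i^{\max}L_{\mathfrak m}=L_{\bar{\mathfrak m}}$.

*Proof.* A matched pair has the form $[i,b],[i+1,b']$ with $b<b'$. In $x^{\mathfrak m}$, replace the factor of each such pair by
$$x_{ib}x_{i+1,b'}-x_{ib'}x_{i+1,b},$$
which is killed by $e_i$. The resulting polynomials $z_{\mathfrak m}$ have leading terms $x^{\mathfrak m}$, so they form a basis of $K_\tau$.

With $n=\varepsilon_i(\mathfrak m)$, we have $e_i^nz_{\mathfrak m}=n!\,z_{\bar{\mathfrak m}}$ and $e_i^{n+1}z_{\mathfrak m}=0$. So the analogue of (1) holds for this basis. Comparing the leading monomials of elements of $\ker e_i^d$ in the two bases gives $\varepsilon_i(L_{\mathfrak m})=n$.

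Thus $[L_{\mathfrak m}]$ is a combination of the $z_{\mathfrak n}$ with $\mathfrak n\le\mathfrak m$ and $\varepsilon_i(\mathfrak n)\le n$. Apply $e_i^n/n!$ and take the leading monomial. This gives $\tilde e_i^{\max}L_{\mathfrak m}=L_{\overline{\sigma(\mathfrak m)}}$, with $\sigma(\mathfrak m)\le\mathfrak m$ and $\varepsilon_i(\sigma(\mathfrak m))=n$. The map $\sigma$ is injective, so $(*)$ applies. ∎

We pass from centred to general arrays by derivatives, a method used in [LM, G2]. Suppose a type $\tau$ has exactly $d$ ends equal to $b$ and none equal to $b-1$. A *step* $\mathfrak m\mapsto\mathfrak m'$ replaces these ends by $b-1$. It is a bijection onto the arrays of a type $\tau'$, and it merely relabels the entries of $Q_{\mathfrak m}$.

Every type is reached by steps from a translate of a centred type. To see this, raise all ends by a large integer, then lower them again, smallest first.

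For a step, let $\theta$ be $\operatorname{Res}_{d\alpha_b,*}$ followed by multiplication by a primitive idempotent of $R(d\alpha_b)$, shifted so that $\theta L(b^d)=\Bbbk$. It is exact and, up to shift, a direct summand of $(E_b^*)^d$. Put
$$X(\mathfrak m_1,\dots,\mathfrak m_k)=q^{-\sum_{i<j}C(\mathfrak m_i,\mathfrak m_j)}L_{\mathfrak m_1}\circ\cdots\circ L_{\mathfrak m_k}.$$

**Lemma 5.** For every type $\tau$, the nonzero $[L_{\mathfrak m}]$ of type $\tau$ form a basis of $K_\tau$. For a step, with $\mathfrak m$ and $\sum_j\mathfrak m_j$ of type $\tau$, the following hold.

(a) $\theta L_{\mathfrak m}=L_{\mathfrak m'}$.

(b) $\theta X(\mathfrak m_1,\dots,\mathfrak m_k)=X(\mathfrak m'_1,\dots,\mathfrak m'_k)$.

(c) Suppose $[X]\in K_\tau$, that $X$ has simple head $L_{\mathfrak m}$ occurring once, and that $L_{\mathfrak m'}\neq0$. Then $\theta X$ has simple head $L_{\mathfrak m'}$, occurring once.

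*Proof.* Assume the basis assertion for $\tau$. On $K_\tau$ we have $(e_b^*)^{d+1}=0$, and $\theta$ acts as $(e_b^*)^d/d!$, sending $x^{\mathfrak m}$ to $x^{\mathfrak m'}$. By Lemma 2, $\theta$ sends simple modules of type $\tau$ to simple modules or zero, and is injective on those that survive.

Let $\mathcal S$ be the set of $\mathfrak m$ of type $\tau$ with $x^{\mathfrak m'}\ne0$. By (2), $\theta L_{\mathfrak m}\neq0$ for $\mathfrak m\in\mathcal S$. Also by (2), any nonzero $\theta L_{\mathfrak m}$ equals $L_{\sigma(\mathfrak m)'}$ with $\sigma(\mathfrak m)\in\mathcal S$ and $\sigma(\mathfrak m)\le\mathfrak m$. By $(*)$, $\sigma$ is the identity on $\mathcal S$. By injectivity, nothing else survives. This proves (a) and the basis assertion for $\tau'$. Induction from Lemma 3 gives both for all types.

For (b), let $\mathfrak m_j$ have weight $\beta_j$ and $d_j$ ends equal to $b$. At most one Mackey layer is nonzero, and
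$$L(b^{d_1})\circ\cdots\circ L(b^{d_k})=q^{-\sum_{i<j}d_id_j}L(b^d).$$
So $\theta$ of the product of the $L_{\mathfrak m_j}$ is the product of the $\theta L_{\mathfrak m_j}$, shifted by $\sum_{i<j}d_j(d_i-(\beta_i,\alpha_b))$. Now $d_i-(\beta_i,\alpha_b)$ is the number of beginnings $b+1$ in $\mathfrak m_i$ minus the number of beginnings $b$. The shift is therefore $\sum_{i<j}\big(C(\mathfrak m_i,\mathfrak m_j)-C(\mathfrak m_i',\mathfrak m_j')\big)$, as required.

For (c), let $S$ be a simple quotient of $\theta X$, ignoring shifts. Then $E_b^*S=0$, and $\operatorname{Res}_{d\alpha_b,*}X$ maps onto $L(b^d)\boxtimes S$. So $X$ maps nontrivially to $(L(b^d)\circ S)^*$, which must then have $L_{\mathfrak m}$ as a composition factor. Since $\theta L_{\mathfrak m}\ne0$, Lemma 1 gives $S=\theta L_{\mathfrak m}$. By (a), this module occurs once in $\theta X$. ∎

## 4. Proofs of Theorems A and B

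Since $K_{\tau_1}K_{\tau_2}\subseteq K_{\tau_1+\tau_2}$, Lemma 5 gives the first assertion of B(1). It also reduces the rest of B(1), together with A(1) and A(3), to centred arrays. In A(1), the survival of the head forces every $L_{\mathfrak m_j}$ to be nonzero.

Until §4.3 all arrays are centred. We write $L(P,Q)$ for the simple module with tableaux $(P,Q)$.

### 4.1. Reading shapes from restrictions

Let $T=[r,s]$ with $s\le0$, let $J=\{r,\dots,s-1\}$, and let $\nu=\operatorname{sh}_T(\mathfrak m)$. Apply operators $\tilde e_i^{\max}$, $i\in J$, until all $\varepsilon_i$ with $i\in J$ vanish.

By Lemma 2, this takes $L_{\mathfrak m}=L'\nabla B$ to $L'$. By Lemma 4, it takes the subword of $u(\mathfrak m)$ with letters in $T$ to a highest weight word. In that word the letter $s+1-t$ occurs $\nu_t$ times. Hence
$$\gamma_J(L_{\mathfrak m})=\sum_{[a,b]\in\mathfrak m,\ a\in T}\xi_a-\sum_t\nu_t\,\xi_{s+1-t}. \tag{3}$$

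*Proof of B(1).* If $L_{\mathfrak n}$ occurs in the product, Mackey's theorem gives
$$\gamma_J(L_{\mathfrak n})\le\sum_j\gamma_J(L_{\mathfrak m_j}).$$
The coefficient of $\alpha_{s-p}$ in (3) is $\nu_1+\dots+\nu_p$ minus the number of beginnings in $T$ exceeding $s-p$. The latter number is additive and depends only on the type. This proves the inequality for $\operatorname{sh}_T$. Any interval can be replaced by a bounded one in $\mathbb Z_{\le0}$. Applying $\dagger$ gives the inequality for $\operatorname{sh}^T$. ∎

Now let $J$ consist of all negative letters. Let $P_\mu$ be the tableau of shape $\mu$ whose $t$-th row is filled with $1-t$. For $P,Q$ of shape $\mu$, the same argument shows that the maximal negative-suffix restriction is
$$\operatorname{Res}_{*,\gamma(P)}L(P,Q)=L(P_\mu,Q)\boxtimes B(P),\qquad\gamma(P)=\sum_{a\in P}\xi_a-\sum_t\mu_t\xi_{1-t}. \tag{4}$$
The simple module $B(P)$ does not depend on $Q$. Indeed, it is determined by the successive values of $\varepsilon_i$ in the reduction, and these depend only on $P$. Conversely, $\mu$ and $B(P)$ determine $P$, because $L(P,Q)=L(P_\mu,Q)\nabla B(P)$.

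Under $\dagger$, Lemma 4 says that for $i>0$ the operator $\tilde e_i^{*\max}$ changes the unmatched letters $i$ of $v(\mathfrak m)$ to $i-1$. This acts on $Q$ and fixes $P$. So the maximal positive-prefix restriction of $L(P,Q)$ is $A(Q)\boxtimes L(P,Q_\mu)$, with the corresponding properties. Here $Q_\mu$ is the tableau of shape $\mu$ in which $t-1$ occurs $\mu_t$ times.

### 4.2. Proof of Theorem A

Put $P=P_{\mathfrak m}$, $Q=Q_{\mathfrak m}$ and $X=L(P_1,Q_1)\circ\cdots\circ L(P_k,Q_k)$.

**Step 1: multiplicities factor.** Let $\gamma=\gamma(P)=\sum_j\gamma(P_j)$. This is the largest suffix weight of $X$ supported in the negative letters. By Mackey's theorem and (4),
$$\operatorname{Res}_{*,\gamma}X=Y\boxtimes\mathbf B,$$
where
$$Y=L(P_{\mu^1},Q_1)\circ\cdots\circ L(P_{\mu^k},Q_k),\qquad\mathbf B=q^sB(P_1)\circ\cdots\circ B(P_k).$$
The shift is $s=-\sum_{i<j}\big(\gamma(P_i),\sum_t\mu^j_t\xi_{1-t}\big)$. So $\mathbf B$ does not depend on the $Q_j$.

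By Lemma 2, each composition factor of $X$ restricts either to zero or to a simple module that determines it. For $P',Q'$ of shape $\mu$ and of the given type, we obtain
$$[X:L(P',Q')]_q=[Y:L(P_\mu,Q')]_q\,d(P,P'),\qquad d(P,P'):=[\mathbf B:B(P')]_q. \tag{5}$$
The mirror argument applied to $Y$ gives
$$[Y:L(P_\mu,Q')]_q=[\mathbf Z:Z_\mu]_q\,d^*(Q,Q').$$
Here $Z_\nu=L(P_\nu,Q_\nu)$ and $\mathbf Z=Z_{\mu^1}\circ\cdots\circ Z_{\mu^k}$, and $d^*$ is defined like $d$ from the modules $A(Q_j)$.

No word of $\mathbf Z$ ends with a negative letter or begins with a positive one. So each composition factor is a shift of some $Z_\nu$, and $\nu=\mu$ by weight. The polynomial $[\mathbf Z]$ is monic by (2). Hence $\mathbf Z=q^{n}Z_\mu$ for some $n$.

Since $Z_\nu^\dagger=Z_\nu$, the product in the reverse order is also $q^{n}Z_\mu$. The weight of $Z_\nu$ is $\sum_t\nu_t(\xi_{1-t}-\xi_t)$. Taking duals therefore gives
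$$-n=2\sum_{i<j}\mu^i\cdot\mu^j+n .$$
As $C$ vanishes on centred arrays, $n=h$. This proves A(3).

**Step 2: separating the ends.** Raise all ends of $\mathfrak m_j$ by $N_j$, obtaining $\tilde{\mathfrak m}_j$. Choose $0=N_1<\dots<N_k$ so that every end of $\tilde{\mathfrak m}_j$ is less than every end of $\tilde{\mathfrak m}_{j+1}$. Put
$$\tilde{\mathfrak m}=\sum_j\tilde{\mathfrak m}_j,\qquad \tilde X=L_{\tilde{\mathfrak m}_1}\circ\cdots\circ L_{\tilde{\mathfrak m}_k}.$$
Then $\tilde X$ is a quotient of $\mathrm{KR}(\tilde{\mathfrak m})$. So it has simple head $L_{\tilde{\mathfrak m}}$, of graded multiplicity $1$. Moreover $u(\tilde{\mathfrak m})=u(\mathfrak m_1)\cdots u(\mathfrak m_k)$. Hence $L_{\tilde{\mathfrak m}}=L(P,\tilde Q)$ for some $\tilde Q$.

As in Step 1, $\operatorname{Res}_{*,\gamma}\tilde X=\tilde Y\boxtimes\mathbf B$ with the same $\mathbf B$. This maps onto $L(P_\mu,\tilde Q)\boxtimes B(P)$. The factors of $\tilde Y$ also have separated ends, so $\tilde Y$ is a quotient of a KR module. Its head must be $L(P_\mu,\tilde Q)$, of graded multiplicity $1$. Formula (5) for $\tilde X$ now gives
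$$d(P,P)=1.$$

Let $B^\sharp\subseteq\mathbf B$ be a minimal submodule having $B(P)$ as a composition factor. It has simple head $B(P)$. The image of the natural map $\tilde Y\circ B^\sharp\to\tilde X$ contains $\tilde Y\boxtimes B^\sharp$, so it has $L(P,\tilde Q)$ as a composition factor. That factor occurs only in the head of $\tilde X$. Therefore
$$\tilde Y\circ B^\sharp\twoheadrightarrow\tilde X. \tag{6}$$

**Step 3: returning to $X$.** We ignore shifts. By Lemma 5(a), $L_{\mathfrak m_j}$ is a summand of a module obtained from $L_{\tilde{\mathfrak m}_j}$ by applying functors $E_b^*$. Each such $b$ is positive and at most the largest end of $\tilde{\mathfrak m}_j$. These functors kill $L_{\tilde{\mathfrak m}_l}$ for $l>j$, because $b$ is not an end of $\tilde{\mathfrak m}_l$.

Whenever $E_b^*U_3=0$, Mackey's theorem gives a surjection
$$E_b^*(U_1\circ U_2\circ U_3)\twoheadrightarrow U_1\circ E_b^*U_2\circ U_3.$$
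Treating $j=2,\dots,k$ in this order, we find a composite $\mathbf E$ of functors $E_b^*$, $b>0$, with $\mathbf E\tilde X\twoheadrightarrow X$. Since $B^\sharp$ has only negative letters, (6) yields
$$(\mathbf E\tilde Y)\circ B^\sharp\twoheadrightarrow X.$$

Let $L(P',Q')$ be a simple quotient of $X$. By adjunction there is a nonzero map
$$\mathbf E\tilde Y\boxtimes B^\sharp\to\operatorname{Res}_{*,\gamma}L(P',Q').$$
So $\gamma(P')=\gamma$, which means that $P'$ has shape $\mu$. Also $B(P')$ is a quotient of $B^\sharp$, so $B(P')=B(P)$. Hence $P'=P$.

**Step 4: the other tableau.** Run the mirror images of Steps 2 and 3, lowering the beginnings of $\mathfrak m_j$ by $N_j$, where $N_1\gg\dots\gg N_k=0$. The resulting product is the $\dagger$-image of a quotient of a KR module, and $v(\tilde{\mathfrak m})=v(\mathfrak m_1)\cdots v(\mathfrak m_k)$. We obtain $d^*(Q,Q)=1$ and $Q'=Q$.

Thus every simple quotient of $X$ is a shift of $L_{\mathfrak m}$. By Step 1, $[q^{-h}X:L_{\mathfrak m}]_q=1$. This proves A(1). ∎

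### 4.3. Proof of B(2) and B(3)

Apply B(1) to the ladder factors $\mathfrak m_j$ of $\Gamma(\mathfrak m)$, with $T=[r,\infty)$. For every array, $\operatorname{sh}_T(\mathfrak n)=\operatorname{sh}(P_{\mathfrak n}|_{\ge r})$. The partition $\operatorname{sh}_T(\mathfrak m_j)$ is the $j$-th column of $\operatorname{sh}(P_{\mathfrak m}|_{\ge r})$, so these partitions add up to $\operatorname{sh}(P_{\mathfrak m}|_{\ge r})$. The same holds for $Q$. Together with A(1), this proves B(2).

The shapes of the $P|_{\ge r}$ determine $P$. So the inequalities in B(2) define a partial order on the arrays of each type. If $\mathfrak m$ has no dummies, each constituent of the radical of $\Gamma(\mathfrak m)$ either has fewer genuine segments, or has the same type and is strictly smaller. In each weight the decomposition matrix is therefore finite and unitriangular. This proves B(3). ∎

**Remark.** Characteristic zero is necessary in A(2). Indeed, A(2) and unitriangularity characterize $[L_{\mathfrak m}]$ as the unique self-dual class in $[\Gamma(\mathfrak m)]+\sum_{\mathfrak n}q\mathbb Z[q][\Gamma(\mathfrak n)]$. Characters of ladder modules do not depend on the field, whereas simple characters in type A can [Wi].

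## 5. All symmetrizable types

From now on we ignore gradings. Let $I$ be the index set, and $V(\lambda)$ the integrable module of highest weight $\lambda$, with extremal vectors $v_{w\lambda}$.

### 5.1. Quoted results

**(F1)** [KK, We, R; see BD]. The idempotent-completed Kac–Moody 2-category $\mathcal U$ acts on projective $R^\lambda$-modules. Here $F_i$ is induction, $E_i$ is restriction, and the Grothendieck group is $V(\lambda)$. The module $\mathsf P_w:=\mathsf P(b_{w\lambda})$ is simple, of class $v_{w\lambda}$. If $n=\langle h_i,w\lambda\rangle\ge0$, then
$$\mathsf P_{s_iw}\cong F_i^{(n)}\mathsf P_w,\qquad \mathsf P_w\cong E_i^{(n)}\mathsf P_{s_iw},$$
and $1_{s_iw\lambda}$ is a direct summand of $F_i^{(n)}E_i^{(n)}1_{s_iw\lambda}$ in $\mathcal U$.

**(F2)** [R, We; see BD, §4]. This 2-representation is the idempotent completion of a quotient of $\mathcal U1_\lambda$. Call a projective module $\mathsf P$ *full* if, for all 1-morphisms $U,U'$, every homomorphism $U\mathsf P\to U'\mathsf P$ comes from a 2-morphism $U\to U'$. Thus $\mathsf P_1$ is full.

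**(F3)** [KL3, §3.2]. A space of 2-morphisms is spanned by one arbitrarily chosen reduced diagram for each oriented matching, with dots at one chosen place on each strand and bubbles on the far right.

**(F4)** [Ka1; Ka2, §8]. Global basis elements of $U_q^-$, respectively $U_q^+$, send $v_{w\lambda}$ to zero or to global basis elements $G(b)$. The elements $b$ obtained form $\mathcal B^w(\lambda)$, respectively $\mathcal B_w(\lambda)$. As $w$ increases in the Bruhat order, $\mathcal B_w$ increases and $\mathcal B^w$ decreases.

**(F5)** [LV, KOP]. The simple $R$-modules form the crystal $\mathcal B(\infty)$. The map
$$\Psi_i(L)=\tilde e_i^{*\max}L\otimes b_i(-\varepsilon_i^*(L))$$
is Kashiwara's strict embedding into the tensor product with the elementary crystal $\{b_i(n)\}_{n\in\mathbb Z}$.

Fix $w$. Let $\mathcal F$ be the set of $b$ such that $\mathsf P(b)$ is a summand of some $F_{\mathbf i}\mathsf P_w$. Let $\mathcal E$ be the set of $c$ such that $\mathsf P(c)$ is a summand of some $E_{\mathbf i}\mathsf P_w$. Here $\mathbf i$ is a word and $E_{\mathbf i}$ is right adjoint to $F_{\mathbf i}$. Then
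$$\mathcal B^w(\lambda)\subseteq\mathcal F,\qquad\mathcal B_w(\lambda)\subseteq\mathcal E. \tag{7}$$

To see this, form the monomial $f_{i_1}^{(a_1)}f_{i_2}^{(a_2)}\cdots v_\lambda$ from the string data of $b$ along a fixed cyclic enumeration of $I$. By the standard string property of global bases, it equals $G(b)$ plus terms with lexicographically larger strings. By Lemma 2, the same is true in the basis $[\mathsf P(b)]$. So $[\mathsf P(b)]$ has coefficient $1$ in $G(b)|_{q=1}$, and (7) follows from (F4).

### 5.2. Proof of C(1)

**Lemma 6.** Every $\mathsf P_w$ is full.

*Proof.* We use induction on length, starting from (F2). Suppose $\mathsf P_w$ is full and $s_iw>w$. Put $\mathsf P=\mathsf P_{s_iw}$, $F=F_i^{(n)}$ and $E=E_i^{(n)}$. By (F1), there are 2-morphisms $\iota:1\to FE$ and $\pi:FE\to1$ with $\pi\iota=1$.

Given $f:U\mathsf P\to U'\mathsf P$, consider
$$(U'\iota)\,f\,(U\pi):UF(E\mathsf P)\to U'F(E\mathsf P).$$
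Since $E\mathsf P\cong\mathsf P_w$ is full, this map comes from some $\phi:UF\to U'F$. Then $f$ comes from $(U'\pi)(\phi E)(U\iota)$. ∎

For $b\in\mathcal F$ and $c\in\mathcal E$, put
$$\gamma'=\operatorname{wt}c-w\lambda,\qquad\gamma''=w\lambda-\operatorname{wt}b,\qquad\gamma=\gamma'+\gamma''.$$
Call an $R(\gamma)$-module *bounded* if $w^{-1}(\operatorname{wt}c-\delta)\le\lambda$ for each of its prefix weights $\delta$. The module $\Pi(b/c)$ is bounded, since each such $\operatorname{wt}c-\delta$ is a weight of $V(\lambda)$.

Let $L$ be bounded and simple, and let $L'\boxtimes L''\subseteq\operatorname{Res}_{\gamma',\gamma''}L$ be simple. If $\sigma$ is a suffix weight of $L'$ and a prefix weight of $L''$, then $\lambda\pm w^{-1}\sigma\le\lambda$. So $\sigma=0$, and the pair is unmixed. Lemma 1 now gives:
$$\text{for bounded simple }L,\ \operatorname{Res}_{\gamma',\gamma''}L\text{ is zero, or is simple and determines }L. \tag{8}$$

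**Proposition 7.** For $b\in\mathcal F$ and $c\in\mathcal E$, the module $\Pi(b/c)$ has a simple head $L(b/c)$. There are injective assignments of simple modules $c\mapsto S'(c)$ and $b\mapsto S''(b)$ such that
$$\operatorname{Res}_{\gamma',\gamma''}L(b/c)=S'(c)\boxtimes S''(b),$$
and
$$[F_{\mathbf i}\mathsf P_w]=\sum_{b\in\mathcal F}\dim e(\mathbf i)S''(b)\,[\mathsf P(b)],\qquad [E_{\mathbf i}\mathsf P_w]=\sum_{c\in\mathcal E}\dim e(\mathbf i)S'(c)\,[\mathsf P(c)]. \tag{9}$$

*Proof.* Let $F^\delta$ and $E^\delta$ be the sums of the $F_{\mathbf i}$ and $E_{\mathbf i}$ over words of weight $\delta$. By adjunction, $\Pi(b/c)=\operatorname{Hom}(F^\gamma\mathsf P(c),\mathsf P(b))$. Consider the $R(\gamma)$-module
$$\mathcal H=\operatorname{Hom}(F^\gamma E^{\gamma'}\mathsf P_w,F^{\gamma''}\mathsf P_w).$$
Let $z\in\mathcal H$ be the projection $F^\gamma\to F^{\gamma''}F^{\gamma'}$ followed by the counit $F^{\gamma'}E^{\gamma'}\to1$.

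By Lemma 6, $\mathcal H$ is spanned by the diagrams of (F3). Each strand has exactly one endpoint in $F^\gamma$, so we may place all dots and crossings next to these endpoints. Bubbles on the far right act on the simple module $\mathsf P_w$ by scalars. Hence $\mathcal H=R(\gamma)z$.

Let $e'\in R(\gamma')$ and $e''\in R(\gamma'')$ be primitive idempotents, belonging to simple modules $S'$ and $S''$. They cut out summands $E_{e'}$ of $E^{\gamma'}$ and $F_{e''}$ of $F^{\gamma''}$. Suppose neither summand kills $\mathsf P_w$. Moving $e'$ through the counit shows that the summand
$$H=\operatorname{Hom}(F^\gamma E_{e'}\mathsf P_w,F_{e''}\mathsf P_w)$$
of $\mathcal H$ is generated by $(e'\otimes e'')z$.

For a simple quotient $L$ of $H$, it follows that $\operatorname{Hom}(H,L)$ embeds in $(e'\otimes e'')L$. As $L$ is bounded, (8) shows that it restricts to $S'\boxtimes S''$ and is determined by this. In particular $\dim(e'\otimes e'')L=1$. Thus $H$ has a simple head if it is nonzero.

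On the other hand, $H$ is the direct sum of the $\Pi(b/c)$, taken over the indecomposable summands $\mathsf P(b)$ of $F_{e''}\mathsf P_w$ and $\mathsf P(c)$ of $E_{e'}\mathsf P_w$. Each term is nonzero. Indeed, $E^{\gamma''}\mathsf P(b)$ is a nonzero sum of copies of $\mathsf P_w$, so $E^\gamma\mathsf P(b)$ has $\mathsf P(c)$ as a summand.

Therefore there is exactly one term:
$$F_{e''}\mathsf P_w=\mathsf P(b),\qquad E_{e'}\mathsf P_w=\mathsf P(c),\qquad H=\Pi(b/c).$$
Every pair in $\mathcal F\times\mathcal E$ arises in this way. So $S''$ determines $b$ and $S'$ determines $c$, while the head of $\Pi(b/c)$ recovers $S'$ and $S''$. Decomposing $e(\mathbf i)$ into primitive idempotents gives (9). ∎

With (7), this proves C(1).

### 5.3. Products

Let $\lambda=\lambda_1+\lambda_2$. By Mackey's theorem, the product of an $R^{\lambda_1}$-module and an $R^{\lambda_2}$-module is an $R^\lambda$-module. The next lemma belongs to the theory of [We, LW]. We give a direct proof, using an extra vertex in place of Webster's red strand.

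**Lemma 8.** Let $c\in\mathcal B(\lambda)$ have image $c_2\otimes c_1$.

(a) $\mathsf P(c)$ maps onto $\mathsf P(c_1)\circ\mathsf P(c_2)$.

(b) Let $U_j$ be $R^{\lambda_j}(\delta_j)$-modules, with $\delta_1+\delta_2=\beta_c$. Then $[U_1\circ U_2:D(c)]=0$ unless $\delta_1\ge\beta_{c_1}$. If $\delta_1=\beta_{c_1}$, this multiplicity is $[U_1:D(c_1)]\,[U_2:D(c_2)]$.

*Proof.* Adjoin a vertex $\infty$ with $(\alpha_\infty,\alpha_\infty)=2$ and $(\alpha_\infty,\alpha_i)=-(\lambda_2,\alpha_i)$. An $R^{\lambda_2}$-module $U$ extends to a module $\hat U$ of the larger algebra: prefix $\infty$ to every word, and let the new first dot and first crossing act as zero. The quadratic relation for that crossing holds by the cyclotomic relation. For every $R$-module $U_1$, the pair $(U_1,\hat U)$ is unmixed. We claim that
$$D(c_1)\nabla\hat D(c_2)\cong L(\infty)\nabla D(c). \tag{10}$$

Iterate the embeddings $\Psi_i$ along a sufficiently long cyclic enumeration of $I$. A simple $R$-module $D$ is sent to $\mathbf 1\otimes t(D)$, where $t(D)$ is its string. We have $\varepsilon_i(t(D))=\varepsilon_i(D)$ and $\tilde f_it(D)=t(\tilde f_iD)$. By Lemma 2, $D\nabla\hat D(c_2)$ is sent to $\hat D(c_2)\otimes t(D)$.

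For $i\in I$ we have $\varphi_i(\hat D(c_2))=\varphi_i(c_2)$. When this number is positive, $\tilde f_i\hat D(c_2)=\hat D(\tilde f_ic_2)$. So the left side of (10), as a function of $c$, commutes with $\tilde f_i$ whenever $\tilde f_ic\neq0$. The right side does too, by $\Psi_\infty$. Both sides equal $L(\infty)$ at the highest weight element. This proves (10). Call this simple module $S$.

Mackey's theorem gives
$$\operatorname{Res}_{\alpha_\infty,*}(U_1\circ\hat U_2)=L(\infty)\boxtimes(U_1\circ U_2).$$
So $[U_1\circ U_2:D(c)]=[U_1\circ\hat U_2:S]$ by Lemma 2. The module $S$ has prefix weight $\beta_{c_1}$, while every $I$-supported prefix weight of $U_1\circ\hat U_2$ is at most $\delta_1$. This and Lemma 1 prove (b).

By Lemma 1, $Y=\mathsf P(c_1)\circ\hat{\mathsf P}(c_2)$ has simple head $S$. Let $e$ be the idempotent of the words beginning with $\infty$. Any vector of $eY$ with nonzero image in $eS=D(c)$ generates $Y$. It therefore generates $eY$ over the corner algebra $\Bbbk[y_1]\otimes R(\beta_c)$, in which $y_1$ acts as zero. Hence $eY=\mathsf P(c_1)\circ\mathsf P(c_2)$ has simple head $D(c)$. This proves (a). ∎

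**Proposition 9.** Let $b\mapsto b_2\otimes b_1$ and $c\mapsto c_2\otimes c_1$, with $\beta_{c_j}\le\beta_{b_j}$. Then
$$\Pi(b/c)\twoheadrightarrow\Pi(b_1/c_1)\circ\Pi(b_2/c_2).$$

*Proof.* Let $U$ be an $R^{\lambda_1}(\beta_{c_1})\otimes R^{\lambda_2}(\beta_{c_2})$-module. Induction is faithful, so Lemma 8(a) gives a natural injection
$$\operatorname{Hom}(\mathsf P(c_1)\boxtimes\mathsf P(c_2),U)\hookrightarrow\operatorname{Hom}(\mathsf P(c),\operatorname{Ind}U). \tag{11}$$
By Lemma 8(b) the dimensions agree, so (11) is an isomorphism.

By Lemma 8(a) applied to $b$, the module $\Pi(b/c)$ maps onto
$$\operatorname{Hom}\big(\mathsf P(c),\operatorname{Res}_{\beta_c,*}(\mathsf P(b_1)\circ\mathsf P(b_2))\big).$$
Apply the exact functor $\operatorname{Hom}(\mathsf P(c),-)$ to the Mackey filtration. By Lemma 8(b), only layers with $\delta_1\ge\beta_{c_1}$ survive. Among these, $\delta_1=\beta_{c_1}$ has strictly smallest height, so its layer is a quotient. By (11), that layer is $\Pi(b_1/c_1)\circ\Pi(b_2/c_2)$. ∎

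*Proof of C(2) and C(3).* The embedding $V(\lambda)\subseteq\bigotimes_jV(\lambda_j)$ sends $v_{w\lambda}$ to $\bigotimes_jv_{w\lambda_j}$. So it sends $U_q^\pm v_{w\lambda}$ into $\bigotimes_jU_q^\pm v_{w\lambda_j}$. Reducing modulo $q$ gives $b_j\in\mathcal B^w(\lambda_j)$ and $c_j\in\mathcal B_w(\lambda_j)$.

By Proposition 9 and induction, $X$ is a nonzero quotient of $\Pi(b/c)$. So it has simple head $L(b/c)$.

Each $L(b_j/c_j)$ is bounded with respect to $\lambda_j$. Hence $X$ is bounded. Moreover, prefix weights $\delta_j$ of the factors add up to $\gamma'$ only if $\operatorname{wt}c_j-\delta_j=w\lambda_j$ for all $j$. So there is only one Mackey layer, and
$$\operatorname{Res}_{\gamma',\gamma''}X=\big(S'(c_1)\circ\cdots\circ S'(c_k)\big)\boxtimes\big(S''(b_1)\circ\cdots\circ S''(b_k)\big).$$

View an $R^\lambda$-module $N$ as the functional $[\mathsf P]\mapsto\dim\operatorname{Hom}(\mathsf P,N)$ on $V(\lambda)$. The character of a convolution is the shuffle product of the characters. So the functional of $D(b_1)\circ\cdots\circ D(b_k)$ is the restriction to $V(\lambda)$ of the tensor product of the functionals of the $D(b_j)$; compare [KP].

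Evaluate this functional on the vectors $f_{\mathbf i}v_{w\lambda}$, using the Leibniz rule and (9). The result is the character identity
$$[S''(b_1)\circ\cdots\circ S''(b_k)]=\sum_{b'\in\mathcal F}[D(b_1)\circ\cdots\circ D(b_k):D(b')]\,[S''(b')].$$
Using the vectors $e_{\mathbf i}v_{w\lambda}$ gives the same identity for the $c_j$ and $S'$. Now (8) and Proposition 7 yield C(3).

For $b'=b$ and $c'=c$, both factors in C(3) equal $1$, by Lemma 8(b) and induction on $k$. This completes C(2). ∎

*Proof of Corollary D.* Let $b\in\mathcal B^u(\lambda')$, and write $G(b)=gv_{u\lambda'}$ with $g$ a global basis element of $U_q^-$. For Kashiwara's lower coproduct,
$$g(v_{u\lambda'}\otimes v_{u\lambda''})=G(b)\otimes v_{u\lambda''}+\text{terms whose second factor has another weight}.$$
By (F4), the left side is a global basis element of $V(\lambda'+\lambda'')$. Reducing modulo $q$ gives $b\otimes b_{u\lambda''}\in\mathcal B^u(\lambda'+\lambda'')$. In the same way, $b_{u\lambda'}\otimes\mathcal B_u(\lambda'')\subseteq\mathcal B_u(\lambda'+\lambda'')$.

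By induction and monotonicity, with $\lambda=\sum_j\lambda_j$,
$$b_{u_k\lambda_k}\otimes\dots\otimes b_{u_1\lambda_1}\in\mathcal B^{u_1}(\lambda),\qquad b_{v_k\lambda_k}\otimes\dots\otimes b_{v_1\lambda_1}\in\mathcal B_{v_k}(\lambda)\subseteq\mathcal B_{u_1}(\lambda).$$
Apply Theorem C with $w=u_1$. ∎
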